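\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mv}{\mathsf{m}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
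\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\begin{document}
\title[Submodule lattices of principal series]{The submodule lattices of modular principal series of $\GL_2$ over finite local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field, with $p$ odd, valuation ring $\mcO$, maximal ideal $\mfm$ and residue degree $f$. Schein and Waxman described the submodules of the mod $p$ principal series of $\GL_2(\mcO/\mfm^2)$ for totally ramified $F$, and particular families of submodules for other fields. We determine all submodules, for every $F$ and every inducing character. If $f\geq 2$, they correspond to the graded subspaces of an explicit vector space that are stable under $2f$ shift operators. The socle and radical filtrations follow.

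For arbitrary $n$, we prove that a principal series of $\GL_2(\mcO/\mfm^n)$ over an infinite field has finitely many submodules exactly when the group $\mfm/\mfm^n$ is cyclic. We also compute its Loewy length when $F$ is unramified, $2\leq f\leq p-2$, and the character does not factor through the determinant.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Principal series over finite local rings}
Let $F/\Q_p$ be a finite extension with valuation ring $\mcO$, maximal ideal $\mfm$ and residue field $k$ of order $q=p^f$. Let $B\leq\GL_2$ be the upper triangular subgroup and $E\supseteq k$ a field. For a character $\chi:B(\mcO/\mfm^n)\to E^\times$, put
$$I_n(\chi)=\Ind_{B(\mcO/\mfm^n)}^{\GL_2(\mcO/\mfm^n)}\chi .$$
The restriction to $\GL_2(\mcO)$ of a smooth mod $p$ principal series of $\GL_2(F)$ is an increasing union of such modules. Bardoe and Sin~\cite{BS} found all submodules of $I_1(\chi)$, and their theorem underlies the construction of diagrams by Breuil and Pa\v{s}k\={u}nas~\cite{BP}. For $n\geq2$ the structure depends on more than the residue field. For example, Le and Singh~\cite[\S2]{LS} construct non-admissible irreducible representations from a submodule of $I_2(\chi)$ of length four, whose shape distinguishes totally ramified fields from $\Q_p$.

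Morra determined the socle filtration at all levels for $F=\Q_p$~\cite{Mo1}, and studied the restriction to the Iwahori subgroup for unramified $F$~\cite{Mo2}. The work closest to ours is that of Schein and Waxman~\cite{SW}. They found the Jordan--H\"older constituents of $I_n(\chi)$ for all $n$ and obtained three results for $n=2$.
\begin{itemize}
\item For ramified $F$ they constructed one submodule for each constituent and determined the inclusions among these~\cite[Theorems~1.2 and~1.4]{SW}.
\item For totally ramified $F$ they showed that the lattice of submodules is finite and described it~\cite[Theorem~1.3]{SW}.
\item For unramified $F$ and generic $\chi$ they described the submodules of one multiplicity-free submodule of $I_2(\chi)$, the module $R(\sigma)$ of~\cite{BP}; see~\cite[Theorem~1.5]{SW}.
\end{itemize}
When $f\geq2$, isomorphic constituents of $I_2(\chi)$ can be combined diagonally, and these families do not exhaust the submodules. We describe the whole lattice, with no hypothesis on the ramification or on $\chi$, and then pass to higher levels.

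\subsection{Main results}
Throughout, $p$ is odd. After a twist by a power of the determinant, $\chi$ is the character $\chi_r:\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)\mapsto\bar d^{\,r}$ for some $r\in\Z/(q-1)\Z$. We write $V_{n,r}=I_n(\chi_r)$. Set $\kappa=1$ if $F/\Q_p$ is unramified and $\kappa=0$ otherwise.

\subsubsection{Types and a family of submodules}\label{sec:types}
Index the coordinates of $\Z^f$ by $\Z/f\Z$, let $\be_j$ be the standard basis, and put $\one=\sum_j\be_j$. For $m\in\Z^f$ write $|m|=\sum_jm_j$ and $\langle m\rangle=\sum_jm_jp^j\in\Z/(q-1)\Z$. Vectors are compared coordinatewise, and intervals consist of integers. Put
$$\omega=(2p-2)\one,\qquad \rho_j=p\be_j-\be_{j+1},\qquad \delta_j=2\be_j+\kappa\rho_{j-1}.$$

A \emph{type} is a pair $\tau=(\gamma,m)$ with $\gamma\in[0,p-1]^f$, $0\neq m\in[0,2p-2]^f$ and $\langle m+2\gamma\rangle=r$. Let $\Theta$ be the set of types. The \emph{weight} of $\tau$ is the irreducible $\GL_2(k)$-module
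$$L(\tau)=\det\nolimits^{\nu}\otimes\bigotimes_j(\Sym^{t_j}E^2)^{(j)},$$
where $(j)$ denotes the $j$-th Frobenius twist and
\begin{equation}\label{eq:weight}
t_j=\min(m_j,\,2p-2-m_j),\qquad \nu=\langle\gamma\rangle+\sum_j\max(0,\,m_j-p+1)\,p^j .
\end{equation}
We call $\tau$ \emph{exceptional} if $m=\omega$. Put $m^\flat=0$ in that case and $m^\flat=m$ otherwise. For distinct types, declare $(\gamma',m')<(\gamma,m)$ if
\begin{equation}\label{eq:order}
h:=\gamma-\gamma'\geq0\quad\text{and}\quad m'=m^\flat+\sum_jh_j\delta_j-\sum_jc_j\rho_j\ \text{ for some } c\in\Z_{\geq0}^f .
\end{equation}
This is a partial order. To each down-set $\Sigma\subseteq\Theta$ we attach, in \S\ref{sec:model}, a subspace $V_\Sigma\subseteq V_{2,r}$ spanned by explicit monomials, with $V_\Theta=V_{2,r}$. Write $V_\tau$ for $V_{\{\tau'\leq\tau\}}$.

\begin{thm}\label{thm:family}
Let $F$ and $r$ be arbitrary. For each down-set $\Sigma$, the space $V_\Sigma$ is a submodule with constituents $L(\tau)$, $\tau\in\Sigma$. Moreover,
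$$\rad V_\Sigma=V_{\Sigma\setminus\max\Sigma},\qquad \soc(V_{2,r}/V_\Sigma)=V_{\Sigma\cup\min(\Theta\setminus\Sigma)}/V_\Sigma .$$
In particular, $V_\tau$ has irreducible cosocle $L(\tau)$ for every type $\tau$.
\end{thm}

This removes the ramification hypothesis from~\cite[Theorems~1.2 and~1.4]{SW}. It also extends the description in~\cite[Theorem~1.5]{SW} from $R(\sigma)$ to all of $V_{2,r}$, with no genericity assumption. At the exceptional types it corrects a statement of~\cite{SW}; see \S\ref{sec:compare}.

\subsubsection{The full lattice for $n=2$}
Define $2f$ partial maps from $\Theta$ to itself, called \emph{moves}, by
\begin{align*}
d_j(\gamma,m)&=(\gamma-\be_j,\ m^\flat+2\be_j),\\
s_j(\gamma,m)&=\begin{cases}
(\gamma,\ m^\flat-p\be_j+\be_{j+1})&\text{if } m_j^\flat\geq p,\\
(\gamma-\be_{j+1},\ m^\flat+p\be_j+\be_{j+1})&\text{if } m_j^\flat\leq p-2\text{ and }\kappa=1.
\end{cases}
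\end{align*}
A move is undefined if no formula applies or if the result is not a type. Let $\mcV$ be the $E$-vector space with basis $\Theta$. It is graded by weights: $\mcV=\bigoplus_\sigma\mcV_\sigma$, where $\mcV_\sigma$ is spanned by the types with $L(\tau)\simeq\sigma$. Extend the moves linearly to $\mcV$, with undefined values read as zero. Our principal result is the following.

\begin{thm}\label{thm:lattice}
Let $F$ and $r$ be arbitrary.
\begin{enumerate}
\item[(a)] If $f=1$, then every submodule of $V_{2,r}$ is one of the $V_\Sigma$.
\item[(b)] If $f\geq2$, then there is an explicit linear isomorphism $V_{2,r}\simeq\bigoplus_\sigma\mcV_\sigma\otimes\sigma$ under which the submodules are exactly the spaces $\bigoplus_\sigma\mcN_\sigma\otimes\sigma$, where $\bigoplus_\sigma\mcN_\sigma$ is a graded subspace of $\mcV$ stable under all $d_j$ and $s_j$.
\end{enumerate}
\end{thm}

Thus, for $f\geq2$, the submodules with irreducible cosocle $\sigma$ are obtained from the non-zero vectors of $\mcV_\sigma$ by repeatedly applying moves and taking homogeneous components. We prove (b) by computing the image of the group algebra in $\End_E(V_{2,r})$ (Theorem~\ref{thm:algebra}). The main tool is a differential operator that remains equivariant in the presence of Witt vector carries.

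\subsubsection{Finiteness at arbitrary level}
Schein and Waxman found infinitely many submodules when $F$ is ramified, $f\geq2$ and $r$ is generic~\cite[Proposition~4.23]{SW}. The next theorem decides finiteness in every case.

\begin{thm}\label{thm:finite}
Let $F$, $n$ and $r$ be arbitrary. The submodule lattice of $V_{n,r}$ is distributive if and only if the group $\mfm/\mfm^n$ is cyclic, that is, if and only if
$$n=1,\qquad\text{or}\qquad n=2\text{ and }f=1,\qquad\text{or}\qquad F=\Q_p .$$
If $E$ is infinite, these are exactly the cases in which $V_{n,r}$ has finitely many submodules.
\end{thm}

The three finite cases are essentially contained in~\cite{BS}, \cite{SW} and~\cite{Mo1}. The new assertion is that there are no others. In particular, the finiteness found in~\cite{SW} for totally ramified $F\neq\Q_p$ fails for every character once $n\geq3$.

\subsubsection{Loewy length in the unramified case}

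\begin{thm}\label{thm:loewy}
Let $F/\Q_p$ be unramified of degree $f\geq2$, and let $r\neq0$. If $n\leq2$, or if $f\leq p-2$ and $n$ is arbitrary, then $V_{n,r}$ has Loewy length
$$1+f+2f(p+p^2+\dots+p^{n-1}).$$
\end{thm}

For $n\geq3$ and $F\neq\Q_p$ we do not determine the full lattice or the individual socle layers.

\subsection{Overview of the paper}
In \S\ref{sec:prelim} we realize $V_{2,r}$ as a space of polynomial functions and study the order on types. In \S\ref{sec:basis} we construct a basis in which isomorphic constituents can be compared. Theorems~\ref{thm:family} and~\ref{thm:lattice} are proved in \S\ref{sec:level2}, and Theorems~\ref{thm:finite} and~\ref{thm:loewy} in \S\ref{sec:higher}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $K=\GL_2(\mcO)$ and $K_1=\ker(K\to\GL_2(k))$. Fix a uniformizer $\varpi$, equal to $p$ if $\kappa=1$. Write $[b]$ for the Teichm\"uller lift of $b\in k$, and let $T$ be the group of diagonal matrices with Teichm\"uller entries. Then $K$ is generated by $K_1$, $T$, and
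$$w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad u_b=\begin{pmatrix}1&[b]\\0&1\end{pmatrix}\quad(b\in k).$$
The weights $L(\tau)$ are absolutely irreducible, and two of them are isomorphic exactly when they have the same $t$ and $\nu$. With $S(X,Y)=(X^p+Y^p-(X+Y)^p)/p$, Witt vector addition gives
$$[a]+[b]\equiv[a+b]+\kappa\varpi[S(a,b)^{1/p}]\pmod{\mfm^2}.$$

\subsection{Principal series representations}\label{sec:model}
Passing to the bottom row of a matrix identifies $V_{n,r}$ with the space of functions $\phi$ on primitive vectors $(X,Y)\in(\mcO/\mfm^n)^2$ such that $\phi(\lambda X,\lambda Y)=\bar\lambda^r\phi(X,Y)$ for all units $\lambda$. The action is $(g\phi)(X,Y)=\phi((X,Y)g)$.

Let $n=2$. Write $X=[x]+\varpi[x']$ and $Y=[y]+\varpi[y']$, and put $\vartheta=xy'-x'y$. Scaling by $\lambda$ multiplies $x,y,\vartheta$ by $\bar\lambda,\bar\lambda,\bar\lambda^2$. These three functions identify the set of primitive vectors modulo $1+\mfm$ with $(k^2\setminus0)\times k$.

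Put $x_j=x^{p^j}$, and define $y_j,\vartheta_j,b_j$ likewise. A \emph{monomial of degree $m$} is a function $x^\alpha y^\beta=\prod_jx_j^{\alpha_j}y_j^{\beta_j}$ with $\alpha,\beta\in[0,p-1]^f$ and $\alpha+\beta=m$. The monomials span the functions on $k^2\setminus0$, subject to the single relation
\begin{equation}\label{eq:relation}
-x^{q-1}y^{q-1}=1-x^{q-1}-y^{q-1}.
\end{equation}
Put $\vartheta^{[\gamma]}=\prod_j\vartheta_j^{\gamma_j}/\gamma_j!$, read as zero if some $\gamma_j<0$. The \emph{monomials of type $(\gamma,m)$} are the functions $x^\alpha y^\beta\vartheta^{[\gamma]}$ with $\alpha+\beta=m^\flat$. As the type varies, they form a basis of $V_{2,r}$. We define $V_\Sigma$ to be the span of the monomials whose type lies in $\Sigma$.

Let $D_j$ be the operator that is linear over the functions of $(x,y)$ and sends $\vartheta^{[\gamma]}$ to $\vartheta^{[\gamma-\be_j]}$. Then $D_j^p=0$, and exponentials below are truncated accordingly. The matrix $\mathrm{diag}([a],[d])$ sends $(x,y,\vartheta)$ to $(ax,dy,ad\vartheta)$, and $w$ sends it to $(-y,x,\vartheta)$. The matrix $u_b$ sends it to $(x,\,y+bx,\,\vartheta+\kappa xS(y,bx)^{1/p})$, so that
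\begin{equation}\label{eq:ub}
u_b\bigl(P(x,y)\vartheta^{[\gamma]}\bigr)=P(x,y+bx)\prod_j\exp\bigl(\kappa x_{j+1}S(y_j,b_jx_j)D_{j+1}\bigr)\vartheta^{[\gamma]}.
\end{equation}
Finally, $1+\varpi\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ fixes $x,y$ and adds $\bar bx^2+(\bar d-\bar a)xy-\bar cy^2$ to $\vartheta$. Thus $K_1$ acts through the operators
\begin{equation}\label{eq:gQ}
g_Q=\prod_j\exp\bigl(Q(x,y)^{p^j}D_j\bigr),
\end{equation}
where $Q$ runs over all quadratic forms over $k$. Orthogonality of the characters of $k^\times$ gives
\begin{equation}\label{eq:QD}
Q^{p^j}D_j=-\sum_{z\in k^\times}z^{-p^j}(g_{zQ}-1).
\end{equation}

\subsection{The tame case}
Filtering $V_{2,r}$ by the exponent $\gamma$ gives the graded pieces $\det^{\langle\gamma\rangle}\otimes V_{1,r-2\langle\gamma\rangle}$. This is the filtration of~\cite[Theorem~1.1]{SW}. The pieces are described by the theorem of Bardoe and Sin, from whom we also take the use of the digit sums $\alpha+\beta$.

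\begin{thm}[{\cite[Theorems A and C]{BS}; see also \cite[\S2.4]{SW}}]\label{thm:BS}
The module $V_{1,r}$ is multiplicity-free, with constituents $L(0,m)$ for $(0,m)\in\Theta$. Its submodules are the spaces $V_\Sigma$, where $\Sigma$ is a down-set of types with $\gamma=0$.
\end{thm}

\subsection{The order on types}
The $\rho_j$ are linearly independent, so a pair $\tau'<\tau$ determines the vectors $h,c$ of~\eqref{eq:order}. We call $|h|+|c|$ the \emph{length} of the pair. Note that $\sum_j\rho_j=(p-1)\one$. Along a chain $\tau''<\tau'<\tau$ the vectors $h$ add, and so do the vectors $c$, except that $c$ gains an extra $2\cdot\one$ if $\tau'$ is exceptional. The pair $\tau'<\tau$ is a \emph{cover} if no type lies strictly between its members. Every move lowers a type, and the converse is almost true.

\begin{lem}\label{lem:covers}
If $\tau'<\tau$ is a cover, then $\tau'$ is obtained from $\tau$ by a move, unless $q=3$, $\tau=(\gamma,2)$ and $\tau'=(\gamma-1,2)$.
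\end{lem}

\begin{proof}
Write $\tau=(\gamma,m)$, $\tau'=(\gamma',m')$ and $\mu=m^\flat\neq\omega$. Since $\delta_j\geq0$, we have $m'_l\geq\mu_l+c_{l-1}-pc_l$ for all $l$.

Suppose that $c_j>0$ and $\mu_j\geq p$ for some $j$. If $\mu_{j+1}=2p-2$, the inequality forces $c_{j+1}>0$, and we replace $j$ by $j+1$. As $\mu\neq\omega$, we may therefore assume $\mu_{j+1}<2p-2$. Then $s_j\tau$ is a non-exceptional type and $\tau'\leq s_j\tau$, so $\tau'=s_j\tau$.

Now suppose that $c_j>0$ always implies $\mu_j\leq p-1$. If $h=0$, choose $j$ with $c_j$ maximal. From
$$0\leq m'_j=\mu_j+c_{j-1}-pc_j\leq(p-1)(1-c_j)$$
we get $m'_j=0$ and $c_{j-1}=c_j$. Iteration gives $m'=0$, which is excluded. So $h_i>0$ for some $i$. Put $m''=\mu+\delta_i$ if $\kappa=1$ and $c_{i-1}=0$, and $m''=\mu+2\be_i$ otherwise. In both cases
$$m'=m''+\sum_jh'_j\delta_j-\sum_jc'_j\rho_j,\qquad h'=h-\be_i,\quad 0\leq c'\leq c .$$
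If $c_l=0$, then $m''_l\leq m'_l$. If $c_l>0$, then $m''_l\leq\mu_l+2\leq 2p-2$. Hence $\tau''=(\gamma-\be_i,m'')$ is a type, equal to $s_{i-1}\tau$ or $d_i\tau$. If it is not exceptional, then $\tau'\leq\tau''$ and we are done.

Finally, suppose that $m''=\omega$ and $\tau'\neq\tau''$. If some $c'_l$ vanished, then $m'_l\leq2p-2$ would force $c'_{l-1}=0$, hence $c'=0$ and then $h'=0$. So $c\geq c'\geq\one$, whence $\mu\leq(p-1)\one$ and $\mu+2\be_i=\omega$. This requires $q=3$ and $\mu=2$, and then $\tau'\leq(\gamma-1,2)<\tau$.
\end{proof}

\begin{cor}\label{cor:chains}
If $q>3$ and $\tau'<\tau$, then $\tau'$ is reached from $\tau$ by a chain of covers, all of them moves, with no exceptional intermediate type.
\end{cor}

\begin{proof}
Take a longest chain from $\tau$ to $\tau'$. An intermediate type $(\gamma,\omega)$ may be replaced by $(\gamma,(p-1)\one)$, since $(p-1)\one=\omega-\sum_j\rho_j=\omega^\flat+\sum_j\rho_j$. The new chain is again longest, so it consists of covers.
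\end{proof}

\begin{lem}\label{lem:comparable}
If $f=1$, then types of the same weight are comparable.
\end{lem}

\begin{proof}
Let $(\gamma,m)\neq(\gamma',m')$ have the same weight, with $h=\gamma-\gamma'\geq0$. It suffices to show that $m'\leq m^\flat+2h$, since the difference is divisible by $\rho_0=p-1$. If $m'=m$, then $h$ is a positive multiple of $p-1$, and this holds. Otherwise $m+m'=2p-2$ and $m^\flat=m$, and we may assume $m<m'$. Comparing $\nu$ gives $h\equiv p-1-m\pmod{p-1}$. Hence $2h\geq2(p-1-m)=m'-m$.
\end{proof}

\begin{lem}\label{lem:unique}
Let $f\geq2$. If $s_j$ takes a type of weight $\sigma$ to a type of weight $\sigma'$, then no other move does so.
\end{lem}

\begin{proof}
Let $(t,\nu)$ and $(t',\nu')$ be the parameters of $\sigma$ and $\sigma'$. The moves $d_i$ preserve $t$ modulo $2$, and $s_j$ changes it exactly at $j$ and $j+1$. So we need only separate $s_0$ from $s_1$ when $f=2$. For the move $s_j$ we have $t_j\leq p-2$, and~\eqref{eq:weight} gives $\nu'-\nu=z_jp^j$, where
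$$z_j=\begin{cases}t_j+1-p&\text{if }t'_{j+1}=t_{j+1}+1,\\ t_j+1&\text{if }t'_{j+1}=t_{j+1}-1.\end{cases}$$
Since $0<|z_j|\leq p-1$, the congruence $z_0\equiv z_1p\pmod{p^2-1}$ forces $z_j=p-1$ and $z_{j+1}=1-p$ for some $j$. These equalities give $t'_{j+1}=t_{j+1}-1$ and $t_{j+1}=0$, which is absurd.
\end{proof}

\section{A basis adapted to isomorphic constituents}\label{sec:basis}

Types of the same weight are related by \emph{reflections} $m_j\mapsto2p-2-m_j$. We now modify the monomial basis so that the matrices of group elements respect these reflections.

\subsection{A twisted Bol operator}
In this subsection $x,y,D$ are indeterminates of degrees $1,1,-2p$. Put
$$R=E[x,y,D]/(D^p),\qquad\Lambda=E[x^p,y^p,D]/(D^p),\qquad\zeta=\kappa x^py^pD .$$
For $a=(\alpha,\beta)\in[0,p-1]^2$ put $|a|=\alpha+\beta$ and $a^*=(p-1-\beta,\,p-1-\alpha)$. Call $a$ \emph{high} if $|a|\geq p$. The homogeneous elements
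$$P_a=x^\alpha y^\beta\prod_{i=0}^{|a|-p}(\beta-i-\zeta)^{-1}$$
form a $\Lambda$-basis of $R$. The product is empty unless $a$ is high, and its factors are units because $1\leq\beta-i\leq p-1$.

The formulas of \S\ref{sec:model} are products, over $j$, of degree-preserving operators on $R$ of the following three kinds:
\begin{gather*}
u_b:G\mapsto G(x,y+bx,D)\exp\bigl(\kappa x^pS(y,bx)D\bigr),\\
w:G\mapsto G(-y,x,D),\qquad g_Q:G\mapsto G\exp\bigl(Q(x^p,y^p)D\bigr).
\end{gather*}
For such an operator $g$, write $gP_a=\sum_{a'}\lambda(a',a)P_{a'}$ with $\lambda(a',a)\in\Lambda$. Only indices with $|a'|\equiv|a|\pmod p$ occur.

\begin{lem}\label{lem:bol}
We have
$$\lambda(a'^*,a^*)=\begin{cases}\lambda(a',a)&\text{if }|a|=|a'|,\\ \kappa D\,\lambda(a',a)&\text{if }|a|=|a'|+p.\end{cases}$$
Moreover, $wP_{(\alpha,\beta)}=(-1)^{\min(\alpha,\,p-1-\beta)}P_{(\beta,\alpha)}$. These statements persist if $P_a$ is replaced by $-P_a$ for all high $a$.
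\end{lem}

\begin{proof}
The last sentence is clear, as is the claim for the scalar operator $g_Q$. If $\alpha+\beta=p+t$, then
$$\prod_{i=0}^t(\beta-i+\zeta)=(-1)^{t+1}\prod_{i=0}^t(\alpha-i-\zeta).$$
Since $w\zeta=-\zeta$, this gives the formula for $w$. Its sign is invariant under $*$, so the claim holds for $w$.

For $u_b$ we adapt the classical observation of Bol~\cite{Bol} that the $(t+1)$-st derivative is equivariant on forms of degree $t$. Consider the $\Lambda$-linear operator
$$\nabla=\frac{\partial}{\partial y}-\kappa x^py^{p-1}D$$
on $R[x^{-1}]$. It commutes with multiplication by $x$. It also commutes with $u_b$, because $\frac{\partial}{\partial y}S(y,bx)=y^{p-1}-(y+bx)^{p-1}$. On elements of degree congruent to $t\in[0,p-2]$ modulo $p$, define $\Phi=x^{-t-1}\nabla^{t+1}$. Then $\Phi$ is $\Lambda$-linear, commutes with $u_b$, and takes the degree class $t$ to the class $p-2-t$.

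We have $\nabla(x^\alpha y^\beta)=(\beta-\zeta)x^\alpha y^{\beta-1}$. Therefore $\Phi P_a=P_{a^*}$ for high $a$. Since $\prod_{i\in\F_p}(i-\zeta)=\zeta-\zeta^p=\zeta$, we also get $\nabla^p=\kappa x^pD$, and so $\Phi^2=x^{-p}\nabla^p=\kappa D$. Hence $\Phi P_a=\kappa DP_{a^*}$ when $|a|\leq p-2$.

Applying $\Phi$ to the expansion of $u_bP_a$ proves both identities for high $a$. The first identity is symmetric under $*$, and it is trivial for $|a|=p-1$, when $a^*=a$.
\end{proof}

\subsection{Straightening}
For a tuple $a=(a_j)_{j\in\Z/f\Z}$ of indices, put $\deg a=(|a_j|)_j$ and
$$v_{a,\gamma}=\prod_jP_{a_j}(x_j,y_j,D_{j+1})\,\vartheta^{[\gamma]}.$$
In the factor $j=0$ only, we multiply $P_{a_0}$ by $(-1)^{f+1}$ when $a_0$ is high. For a type $\tau=(\gamma,m)$, let $U_\tau$ be the span of the $v_{a,\gamma}$ with $\deg a=m^\flat$.

Let $\Lambda^+\subseteq\Lambda$ be the subalgebra spanned by the $x^{pi}y^{pi'}D^l$ with $i+i'\geq(2-\kappa)l$. The ring $R^+=\Lambda^+[x,y]$ is stable under our three kinds of operators, and the $P_a$ are a $\Lambda^+$-basis of it. Let $\tau=(\gamma,m)$ be a type, let $G_j\in R^+$ be homogeneous of degree $m^\flat_j$, and consider the function
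\begin{equation}\label{eq:product}
\prod_jG_j(x_j,y_j,D_{j+1})\,\vartheta^{[\gamma]}.
\end{equation}
We \emph{straighten} it as follows. Expand each factor in the basis $P_a$. A coefficient $x^{pi}y^{pi'}D^l$ in factor $j$ equals $x_{j+1}^iy_{j+1}^{i'}D_{j+1}^l$. Apply $D_{j+1}^l$ to the power of $\vartheta$, and \emph{carry} the $i+i'$ letters into factor $j+1$. Then repeat. A round in which something is carried either lowers $\gamma$, or keeps $\gamma$ and lowers the total degree. So the process ends with a combination of the $v_{a',\gamma'}$.

Consider one resulting term. Put $m'=\deg a'$ and $h=\gamma-\gamma'$, and let $\ell_j$ be the total number of letters carried out of factor $j$. By homogeneity,
\begin{equation}\label{eq:letters}
m'_j=m^\flat_j+\ell_{j-1}-p\ell_j+2ph_{j+1}.
\end{equation}
Since $\delta_{j+1}=2p\be_j-(2-\kappa)\rho_j$, this is the equation in~\eqref{eq:order}, with $c$ given by
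\begin{equation}\label{eq:ell}
\ell_j=c_j+(2-\kappa)h_{j+1}.
\end{equation}
The definition of $\Lambda^+$ ensures $c\geq0$. Also $m'\neq0$ if anything was carried, because the letters carried last stay where they land. Thus, if $m'\neq\omega$, the term lies in $U_{\tau'}$ for some $\tau'\leq\tau$.

If $m'=\omega$, then $\gamma'\neq\gamma$. We have $\prod_{i=1}^{p-1}(i-\zeta)^{-1}=-(1+\zeta^{p-1})$. Put $\zeta_j=\kappa x_{j+1}y_{j+1}D_{j+1}$. Our sign convention and~\eqref{eq:relation} give
\begin{equation}\label{eq:omega}
v_{a',\gamma'}=\vartheta^{[\gamma']}-(x^{q-1}+y^{q-1})\vartheta^{[\gamma']}-\Bigl(\prod_j(1+\zeta_j^{p-1})-1\Bigr)\vartheta^{[\gamma']}.
\end{equation}
The first term spans $U_{(\gamma',\omega)}$, and we call the others \emph{corrections}. The second term lies in $U_{(\gamma',(p-1)\one)}$. By induction on $|\gamma|$, the third straightens into types below $(\gamma',\omega)$. So the corrections involve only types $\tau''<\tau$ for which $c\geq\one$. In all cases, \eqref{eq:product} lies in $\sum_{\tau'\leq\tau}U_{\tau'}$.

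\begin{pro}\label{pro:stable}
Let $\Sigma$ be a down-set. Then $V_\Sigma=\bigoplus_{\tau\in\Sigma}U_\tau$, and this is a submodule. Identify $U_\tau$ with $L(\tau)$ by sending $v_{a,\gamma}$ to $\bigotimes_jx^{\alpha_j}y^{\beta_j}$, where $(\alpha_j,\beta_j)$ is $a_j^*$ if $a_j$ is high and $a_j$ otherwise. Then the diagonal block $U_\tau\to U_\tau$ of any $g\in K$ is the action of $g$ on $L(\tau)$.
\end{pro}

\begin{proof}
Straightening monomials gives $V_\Sigma\subseteq\sum_{\tau\in\Sigma}U_\tau$. Counting generators gives equality and linear independence. The $v_{a,\gamma}$ are $T$-eigenvectors with the required characters, by~\eqref{eq:weight}. For the other generators $g$ of $K$, the function $gv_{a,\gamma}$ has the form~\eqref{eq:product}, so $V_\Sigma$ is stable. The diagonal block consists of the terms in which nothing is carried. On a factor that is not high, these terms give the usual action on $\Sym^{t_j}$. The same holds on high factors by Lemma~\ref{lem:bol}.
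\end{proof}

These identifications define the linear isomorphism $V_{2,r}\simeq\bigoplus_\sigma\mcV_\sigma\otimes\sigma$ of Theorem~\ref{thm:lattice}. Each $g\in K$ now has blocks $g_{\tau'\tau}\in\Hom_E(L(\tau),L(\tau'))$, indexed by $\tau'\leq\tau$.

\subsection{Parallel pairs}
\begin{dfn}
Given $\tau'<\tau$, define $\ell$ by~\eqref{eq:ell}. The \emph{shape} of the pair is $\ell$ if $\kappa=1$, and $(h,c)$ if $\kappa=0$. A position $j$ is \emph{free} if $\ell_{j-1}=0$ and, when $\kappa=0$, also $c_j=0$. Two pairs $\tau'<\tau=(\gamma,m)$ and $\hat\tau'<\hat\tau=(\hat\gamma,\hat m)$ are \emph{parallel} if they have the same shape, $L(\tau)\simeq L(\hat\tau)$, and $m^\flat$ and $\hat m^\flat$ differ only at free positions.
\end{dfn}

The shape determines the length. For parallel pairs, let $J$ be the set of positions where $m^\flat$ and $\hat m^\flat$ differ, so that $\hat m^\flat$ is the reflection of $m^\flat$ at $J$. Reading~\eqref{eq:letters} modulo $2p$ shows that $\hat m'$ is the reflection of $m'$ at $J$. The same equation gives $\hat h_{j+1}=h_{j+1}$, unless $j\in J$ and $m'_j=m^\flat_j\pm p$. In that case $\kappa=1$ and $\hat h_{j+1}=h_{j+1}\mp1$. Substitution in~\eqref{eq:weight} now gives $L(\tau')\simeq L(\hat\tau')$.

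\begin{pro}\label{pro:parallel}
Let $g$ be $w$, some $u_b$, or an element of $T$ or of $K_1$. If $\tau'<\tau$ and $\hat\tau'<\hat\tau$ are parallel, then $g_{\tau'\tau}=g_{\hat\tau'\hat\tau}$.
\end{pro}

\begin{proof}
Both $w$ and $T$ are block diagonal, so let $g$ be $u_b$ or $g_Q$. If $J=\varnothing$, the two straightening computations differ only by a shift of $\gamma$, and the claim follows.

Otherwise there is a free position, so some $c_j$ vanishes and the corrections in~\eqref{eq:omega} contribute to neither block. Each block is then the sum of the straightened terms with the given $\ell$ and the respective $h$. In these terms nothing is carried into a factor $j\in J$. That factor is therefore expanded only once, and it contributes a coefficient $\lambda(a'_j,a_j)$. By Lemma~\ref{lem:bol}, reflecting $a_j$ and $a'_j$ leaves its scalars and outgoing letters unchanged, and changes the exponent of $D$ from $h_{j+1}$ to $\hat h_{j+1}$. Both exponents are less than $p$, so no term is lost to truncation. The other factors undergo identical computations. Finally, the identifications of Proposition~\ref{pro:stable} are invariant under reflection. This includes exceptional targets, since the first term of~\eqref{eq:omega} has coefficient $1$.
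\end{proof}

\section{Principal series for $\GL_2(\mcO/\mfm^2)$}\label{sec:level2}

\subsection{Extensions of Serre weights}
For a cover $\tau'<\tau$, let $\mcE(\tau,\tau')$ be the quotient of $V_\tau$ by the span of its monomials of types other than $\tau$ and $\tau'$. It is an extension of $L(\tau)$ by $L(\tau')$. The first two cases of the next proof follow~\cite[Proposition~4.17]{SW}.

\begin{lem}\label{lem:nonsplit}
The extension $\mcE=\mcE(\tau,\tau')$ does not split. If $\tau'=d_j\tau$, or if the cover is the additional one for $q=3$, then some $Q^{p^j}D_j$ acts non-trivially on $\mcE$.
\end{lem}

\begin{proof}
We go through the cases of Lemma~\ref{lem:covers}. If $\gamma'=\gamma$, apply Theorem~\ref{thm:BS}.

If $\tau'=d_j\tau$, then any monomial of degree $m'$ is the product of a monomial of degree $m^\flat$ with $x_j^2$, $x_jy_j$ or $y_j^2$. So some $Q^{p^j}D_j$ is non-zero on $\mcE$. For the additional cover use $x^2\cdot x^2=x^2$. By~\eqref{eq:QD}, the group $K_1$ acts non-trivially on $\mcE$, which is therefore not semisimple.

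In the remaining case, $\kappa=1$ and $\tau'=s_j\tau$ with $m^\flat_j\leq p-2$. Choose a monomial $P=x^\alpha y^\beta$ of degree $m^\flat$ with $\beta_j=0$ and $\alpha_{j+1}\leq p-2$. Then $P'=Px_{j+1}x_jy_j^{p-1}$ is a monomial of degree $m'$; for $f=1$, note that $m^\flat\leq p-3$. In $\mcE$, formula~\eqref{eq:ub} reads
$$u_b(P\vartheta^{[\gamma]})=P(x,y+bx)\bigl(\vartheta^{[\gamma]}+x_{j+1}S(y_j,b_jx_j)\vartheta^{[\gamma']}\bigr).$$
This has degree at most $p-1$ in each $b_l$, since $P(x,y+bx)$ does not involve $b_j$. So $\Delta=-\sum_{b\neq0}b^{-p^j}u_b$ extracts the coefficient of the monomial $b_j$, and $\Delta(P\vartheta^{[\gamma]})=-P'\vartheta^{[\gamma']}$.

A retraction $\mcE\to L(\tau')$ would place $P'\vartheta^{[\gamma']}$ in $\Delta L(\tau')$. But $\Delta$ acts on the monomials of degree $m'$ as $x_j\,\partial/\partial y_j$, modulo lower types. Its image is thus spanned by monomials whose $y_j$-exponent is less than $p-1$, a contradiction.
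\end{proof}

\subsection{Residue degree one}
\begin{proof}[Proof of Theorems~\ref{thm:family} and~\ref{thm:lattice} for $f=1$]
We first show by induction that $\rad V_\tau=V_{\{\tau'<\tau\}}$. By the inductive hypothesis, the cosocle of $V_{\{\tau'<\tau\}}$ is the sum of the $L(\tau')$ over the covers $\tau'<\tau$. It is multiplicity-free by Lemma~\ref{lem:comparable}. A map from $V_\tau$ to an irreducible module that did not kill $V_{\{\tau'<\tau\}}$ would therefore split some $\mcE(\tau,\tau')$, contrary to Lemma~\ref{lem:nonsplit}.

It follows that each $V_\Sigma$ has the multiplicity-free cosocle $\bigoplus_{\tau\in\max\Sigma}L(\tau)$. Given a submodule $N$, choose $\Sigma$ minimal with $N\subseteq V_\Sigma$. Then $N$ maps onto each summand of this cosocle, hence onto all of it, and $N=V_\Sigma$. The formula for socles is now immediate.
\end{proof}

\subsection{The image of the group algebra}
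Let $f\geq2$. Let $\pi_\sigma$ be the projection of $\mcV$ onto $\mcV_\sigma$. Let $\mcA\subseteq\End_E(\mcV)$ be the algebra generated by the $\pi_\sigma$ and the moves, and let $\mfr$ be the nilpotent ideal generated by the moves. For a class $C$ of parallel pairs, let $T_C$ be the sum of the matrix units $\tau\mapsto\tau'$ over the pairs $\tau'<\tau$ in $C$.

\begin{lem}\label{lem:TC}
Every $T_C$ lies in $\mfr$, and it lies in $\mfr^2$ if some pair in $C$ is not a cover. If $C$ contains a pair $\mv\tau<\tau$ for a move $\mv$, then $T_C=\pi_{L(\mv\tau)}\,\mv\,\pi_{L(\tau)}$.
\end{lem}

\begin{proof}
Suppose that a pair $\tau'<\tau$ in $C$ is joined by moves $\mv_1,\dots,\mv_l$, through types of weights $\sigma_0,\dots,\sigma_l$, with no exceptional intermediate type. The operator
$$\Pi=\pi_{\sigma_l}\mv_l\,\pi_{\sigma_{l-1}}\cdots\pi_{\sigma_1}\mv_1\,\pi_{\sigma_0}$$
is the sum of the matrix units $\hat\tau\mapsto\hat\tau'$ over all chains from $\hat\tau$ to $\hat\tau'$ with these moves and weights. Call such a chain \emph{ordinary} if it has no exceptional intermediate type. We claim that the ordinary chains contribute exactly $T_C$.

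Each move has a fixed shape, and shapes add along ordinary chains. So all ordinary chains have the shape of $C$, and a position that is not free for $C$ is not free for some $\mv_i$. There $\mv_i$ changes the entry of $m^\flat$ by a fixed non-zero integer, namely $1$, $2$ or $-p$. The weights $\sigma_{i-1}$ and $\sigma_i$ give the distance of this entry from $p-1$ before and after the move, and hence determine the entry. Since each move adds a fixed vector modulo $2p$, the entry at the start of the chain is determined too. Thus the ends of an ordinary chain form a pair in $C$.

Conversely, let $\hat\tau'<\hat\tau$ lie in $C$, with $\hat m^\flat$ the reflection of $m^\flat$ at a set $J$ of free positions. Reflect the vectors $m$ along the given chain at $J$. Consecutive vectors are still related by the same moves; for $j\in J$, the two formulas for $s_j$ are interchanged. No intermediate vector is $0$ or $\omega$, since the preceding move raises an entry outside $J$ and so does the following move. The first components decrease from $\hat\gamma$, and by~\eqref{eq:letters} they end at $\hat\gamma'$. So we have an ordinary chain of types from $\hat\tau$ to $\hat\tau'$. This proves the claim, and its case $l=1$ is the last assertion of the lemma.

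The ends of a chain that is not ordinary form a pair of greater length, with $c\geq2\cdot\one$ and $h\neq0$. This pair is not a cover and has no free position. Any pair parallel to it has the same $m$, $h$ and $\langle\gamma\rangle$. A non-zero $\gamma$ is determined by $\langle\gamma\rangle$, so the pair is alone in its class. By descending induction on the length, its matrix unit lies in $\mfr^2$. Hence $T_C\equiv\Pi\pmod{\mfr^2}$. Corollary~\ref{cor:chains} supplies the required chain, and $l\geq2$ if $\tau'<\tau$ is not a cover.
\end{proof}

Put
$$\widetilde{\mcA}=\bigoplus_{\sigma,\sigma'}\pi_{\sigma'}\mcA\pi_\sigma\otimes\Hom_E(\sigma,\sigma')\subseteq\End_E(V_{2,r}),$$
and define the ideal $\tilde\mfr$ from $\mfr$ in the same way.

\begin{thm}\label{thm:algebra}
If $f\geq2$, then the image $A$ of $E[K]$ in $\End_E(V_{2,r})$ is $\widetilde{\mcA}$.
\end{thm}

\begin{proof}
Propositions~\ref{pro:stable} and~\ref{pro:parallel} and Lemma~\ref{lem:TC} show that the generators of $K$ lie in $\widetilde{\mcA}$. The weights are absolutely irreducible, so $A$ surjects onto $\widetilde{\mcA}/\tilde\mfr=\prod_\sigma\End_E(\sigma)$, and $\rad A=A\cap\tilde\mfr$. The image of $\rad A$ in $\tilde\mfr/\tilde\mfr^2$ is a bimodule over this product. It therefore has the form
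$$\bigoplus_{\sigma,\sigma'}X_{\sigma'\sigma}\otimes\Hom_E(\sigma,\sigma'),\qquad X_{\sigma'\sigma}\subseteq\pi_{\sigma'}(\mfr/\mfr^2)\pi_\sigma .$$
As $\tilde\mfr$ is nilpotent, it suffices to show that $\pi_{\sigma'}\mv\pi_\sigma\in X_{\sigma'\sigma}$ for every move $\mv$. By Lemma~\ref{lem:TC}, we may assume that this operator is $T_C$ for a class $C$ of covers. Fix a pair $\tau'<\tau$ in $C$.

Suppose that $\mv=d_j$. By~\eqref{eq:QD}, the operator $Q^{p^j}D_j$ lies in $\rad A$ and has equal blocks on parallel pairs. Its blocks vanish unless $\ell_{j-1}\geq2$, and $d_j$ is the only move with this property. So its $(\sigma',\sigma)$-component modulo $\tilde\mfr^2$ is $T_C\otimes(Q^{p^j}D_j)_{\tau'\tau}$. By Lemma~\ref{lem:nonsplit}, the second factor is non-zero for some $Q$. Hence $T_C\in X_{\sigma'\sigma}$.

Suppose that $\mv=s_j$. By Lemma~\ref{lem:unique}, the space $\pi_{\sigma'}(\mfr/\mfr^2)\pi_\sigma$ is spanned by $T_C$. If $X_{\sigma'\sigma}$ were zero, then $\rad A$ would annihilate $\mcE(\tau,\tau')$, contrary to Lemma~\ref{lem:nonsplit}.
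\end{proof}

The $\widetilde{\mcA}$-submodules of $\bigoplus_\sigma\mcV_\sigma\otimes\sigma$ are the spaces $\bigoplus_\sigma\mcN_\sigma\otimes\sigma$ with $\bigoplus_\sigma\mcN_\sigma$ an $\mcA$-submodule of $\mcV$. This proves Theorem~\ref{thm:lattice}(b).

\subsection{Socle and radical filtrations}
\begin{proof}[Proof of Theorem~\ref{thm:family} for $f\geq2$]
By Theorem~\ref{thm:algebra} we may compute in $\mcV$. The radical of the span of $\Sigma$ is spanned by the images of $\Sigma$ under the moves. By Lemma~\ref{lem:covers}, these are the non-maximal elements of $\Sigma$. The socle of the quotient is the common kernel of the moves. Each move is injective on the types where it is defined, since it changes $m^\flat$ by a fixed vector modulo $2p$. So the common kernel is spanned by types, and these are the minimal elements of $\Theta\setminus\Sigma$.
\end{proof}

\begin{cor}\label{cor:socle}
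Let $F$ and $r$ be arbitrary, and number layers from $0$. The $i$-th socle layer of $V_{2,r}$ is the sum of the $L(\tau)$ for which the longest chain descending from $\tau$ has $i$ steps. The radical layers are given in the same way by ascending chains.
\end{cor}

\subsection{Relation to the work of Schein and Waxman}\label{sec:compare}
Up to non-zero scalars, the basis of~\cite{SW} consists of the functions $x^\alpha y^\beta\vartheta^{[\gamma]}$ with $\alpha+\beta\neq0$. Their type $(I,\gamma)$ is our $(\gamma,\,\mu+\sum_{j\in I}\rho_j)$, where $\mu\neq0$ is the digit vector of $r-2\langle\gamma\rangle$. For unramified $F$ and generic $r$, their module $R(\sigma)$ is $V_\tau$ for the type with $\gamma=\one$ and $I=\varnothing$. Our results differ from statements in~\cite{SW} at two points.

First, by Theorem~\ref{thm:family}, a basis element of non-exceptional type $\tau$ generates $V_\tau$, while $x^{q-1}y^{q-1}\vartheta^{[\gamma]}$ generates $V_{(\gamma,\omega)}+V_{(\gamma,(p-1)\one)}$. Every type above $(\gamma,\omega)$ is also above $(\gamma,(p-1)\one)$. So each element of their basis generates the span of a subset of that basis, even for unramified $F$. This supplies the basis sought in~\cite[\S1.2.5]{SW}, despite the remark to the contrary at the start of~\cite[\S5]{SW}. It is the order on types that changes with the ramification.

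Second, let $F$ be ramified and $r=2$. By \S\ref{sec:model}, the functions $\vartheta,x^2,xy,y^2$ span a submodule. It has one-dimensional image modulo $V_{1,2}$ but does not contain $V_{1,2}$. This is a counterexample to~\cite[Lemma~4.18]{SW}. The consequences drawn from that lemma for exceptional types, in~\cite[Corollary~4.20 and Theorem~4.28(c)]{SW}, should be replaced by Corollary~\ref{cor:socle} and Theorem~\ref{thm:family}. Odd $r$ is unaffected.

\section{Principal series of arbitrary level}\label{sec:higher}

\subsection{Induction from the Iwahori subgroup}
Let $\Iw\leq K$ be the preimage of $B(k)$, and let $\Iw_1$ be its pro-$p$ Sylow subgroup. Write $\Ind$ for $\Ind_{\Iw}^K$. Restriction to the vectors $(\varpi z,1)$ gives $V_{n,r}=\Ind M$, where $M$ is the space of functions on $\mcO/\mfm^{n-1}$, with
\begin{equation}\label{eq:iwahori}
\begin{pmatrix}a&b\\\varpi c&d\end{pmatrix}\phi\,(z)=\bar d^{\,r}\,\phi\Bigl(\frac{az+c}{d+\varpi bz}\Bigr).
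\end{equation}
Let $\eta$ be the character $\bar a/\bar d$ of $\Iw$.

For the rest of this subsection let $F$ be unramified and $n\geq2$. Define
$$(X_j\phi)(z)=-\sum_{c\in k^\times}c^{-p^j}\phi(z+[c]).$$
For $n=2$ this is differentiation with respect to $z^{p^j}$. In general, therefore, the $X_j$ generate the augmentation ideal $\mathfrak n$ of the group algebra of translations, and this algebra is $E[X_0,\dots,X_{f-1}]/(X_j^{p^{n-1}})$. The module $M$ is free over it on the characteristic function of $0$. Hence $M$ has a basis $\phi_\gamma$, for $\gamma\in[0,p^{n-1}-1]^f$, with $X_j\phi_\gamma=\phi_{\gamma-\be_j}$. The torus $T$ acts on $\phi_\gamma$ by $\chi_r\eta^{\langle\gamma\rangle}$.

Let $M_i$ be the span of the $\phi_\gamma$ with $|\gamma|\leq i$, that is, the annihilator of $\mathfrak n^{i+1}$. Filtrations of this kind were studied by Morra~\cite{Mo2}. We prove the estimate that we need.

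\begin{lem}\label{lem:window}
Each $M_i$ is stable under $\Iw$. The upper triangular elements of $\Iw_1$, and the translations by $p\mcO$, act trivially on $M_i/M_{i-p+2}$.
\end{lem}

\begin{proof}
Say that a locally constant function on $\mcO\simeq\Z_p^f$ has degree at most $i$ if all its $(i+1)$-fold differences vanish. Degrees are subadditive on products. The reduction of a $\Z_p$-valued polynomial of degree $i$ has degree at most $i$.

An element in the statement acts by $z\mapsto z+\psi(z)$, where $\psi=\sum_{l\geq0}p^{l+1}\psi_l$ and $\psi_l\in\mcO[z]$ has degree at most $l+2$. In $\Z_p$-coordinates, with multi-indices $\bk$ and forward differences $\Delta$, Newton's formula reads
$$\phi(z+\psi(z))=\sum_{\bk}\binom{\psi(z)}{\bk}\Delta^{\bk}\phi(z).$$
By the Vandermonde identity and Lucas's theorem, $\binom{\psi}{\bk}$ is congruent modulo $p$ to the sum of the products $\prod_l\binom{\psi_l}{\bk_l}$ with $\sum_lp^{l+1}\bk_l=\bk$. It therefore vanishes unless $p\mid\bk$, and it has degree at most $2|\bk|/p$. If $\phi\in M_i$, each non-zero term with $\bk\neq0$ has degree at most $i-|\bk|+2|\bk|/p\leq i-p+2$. This proves the second claim. The first follows, because these elements generate $\Iw$ together with $T$ and the translations.
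\end{proof}

Let $\Theta_n$ be defined like $\Theta$, but with $\gamma\in[0,p^{n-1}-1]^f$. By Lemma~\ref{lem:window} and Theorem~\ref{thm:BS}, it indexes the constituents of $V_{n,r}$. We define the order and the moves on $\Theta_n$ by the same formulas. Lemmas~\ref{lem:covers} and~\ref{lem:comparable} remain valid, since their proofs do not use the upper bound on $\gamma$.

\subsection{Finite and infinite submodule structure}
A module of finite length has a distributive lattice if and only if it has no subquotient $\sigma\oplus\sigma$ with $\sigma$ irreducible~\cite[Theorem~1]{Ca}. A distributive lattice of finite length is finite, while $\sigma\oplus\sigma$ has infinitely many submodules if $E$ is infinite. So it suffices to decide when such a subquotient exists.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Theorems~\ref{thm:BS} and~\ref{thm:lattice}(a) settle $n=1$, and $n=2$ with $f=1$. Since $V_{n,r}\subseteq V_{n+1,r}$, four cases remain.

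\emph{Case 1: $F=\Q_p$.} The graded pieces $\Ind(M_i/M_{i-1})$ are tame principal series. The extension $M_i/M_{i-2}$ is given by a homomorphism $\xi:\Iw_1\to E$ on which $T$ acts by a non-trivial character. So $\xi$ kills diagonal matrices. It also kills the upper unipotent elements of $K_1$, which are $p$-th powers in $\Iw_1$. Thus $\xi|_{K_1}$ is a non-zero multiple of $\bar c$, in the notation of~\eqref{eq:iwahori}, just as for $n=2$. As $K_1$ is normal in $K$, the operators $g-1$ with $g\in K_1$ induce between consecutive graded pieces the multiplications by all quadratic forms, up to a non-zero constant.

Give $\Theta_n$ the order defined with $\kappa=0$. For a submodule $N$, let $\Sigma(N)$ be the set of types occurring in its associated graded module. Let $\tau\in\Sigma(N)$, and let $\tau'<\tau$ be a cover. Then $\tau'\in\Sigma(\rad N)$. Indeed, this follows from Theorem~\ref{thm:BS} if $\gamma'=\gamma$. Otherwise it follows by multiplying by a quadratic form, as in Lemma~\ref{lem:nonsplit}. By iteration, $\Sigma(N)\setminus\Sigma(\rad N)$ is an antichain. So $N/\rad N$ is multiplicity-free for every $N$, by Lemma~\ref{lem:comparable}, and the lattice is distributive.

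\emph{Case 2: $f\geq2$ and $n=2$.} Let $\mu$ be the digit vector of the representative of $r-2p$ in $[0,q-2]$. If $\mu_0\leq p-2$, take $\gamma=\be_1$ and $m^\flat=\mu$. Otherwise take $\gamma=\be_0+\be_1$ and $m^\flat=\mu-2\be_0$. In both cases $\gamma_0+m^\flat_0\leq p-2$. Let $m'$ be the reflection of $m^\flat$ at position $0$, and put $\gamma'=\gamma+(m^\flat_0+1)\be_0-\be_1$. The types $(\gamma,m)$ and $(\gamma',m')$ have the same weight $\sigma$. They are incomparable because $\gamma$ and $\gamma'$ are. By Theorem~\ref{thm:family}, $\sigma\oplus\sigma$ is a subquotient.

\emph{Case 3: $f=1$, $F\neq\Q_p$, $n=3$ and $p\geq5$.} Write $z=z_0+z_1\varpi\in\mcO/\mfm^2=\F_p[\varpi]/(\varpi^2)$. The substitution in~\eqref{eq:iwahori} has the form
$$z_0\mapsto\eta z_0+\text{constant},\qquad z_1\mapsto\eta z_1-\eta(\bar b/\bar d)z_0^2+(\text{affine function of }z_0).$$
Order the monomials $z_0^iz_1^j$, for $i,j\in[0,p-1]$, by comparing both $j$ and $i+2j$. Every down-set spans an $\Iw$-submodule of $M$, and $z_0^iz_1^j$ contributes the character $\chi_r\eta^{i+j}$. So far we have not used $p\geq5$.

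Choose $i\in\{3,4\}$ and $j\in[0,p-2]$ with $i+2j+1\equiv r\pmod{p-1}$. The monomials $z_0^iz_1^j$ and $z_1^{j+1}$ are incomparable, so $\chi_r\eta^{i+j}\oplus\chi_r\eta^{j+1}$ is a subquotient of $M$. These two characters of $T$ are conjugate under $w$. Their inductions therefore have the same constituents, and we obtain a subquotient $\sigma\oplus\sigma$.

\emph{Case 4: $f=1$, $F\neq\Q_p$, $n=3$ and $p=3$.} In the quotient of $M$ by the span of $1$ and $z_0$, let $Y$ be the submodule with basis $z_0^2,z_1$. Let $Y'$ be the submodule with basis $z_0^2,z_1,z_0z_1$. The group $K_1$ acts trivially on $Y$, and hence on $\Ind Y$. Write $\St=\Sym^2E^2$.

If $r$ is odd, the formulas above show that $Y$ is the restriction of $\sigma=\det\otimes\Sym^1E^2$. So $\Ind Y\simeq\sigma\oplus(\sigma\otimes\St)$. Each of the two tame layers of $\Ind Y$ contains both two-dimensional weights. Thus $\sigma$ also occurs in $\sigma\otimes\St$, as required.

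If $r$ is even, then $\Ind(Y'/Ez_0^2)$ is the twist by $\det$ of the submodule of $V_{2,0}$ given by $\gamma\leq1$. The only type below $(1,\omega)$ is $(0,2)$, so this module has a submodule with constituents $E$ and $\det\otimes\St$. Let $N$ be its preimage in $\Ind Y'$. Then $N\cap\Ind Y$ is a $\GL_2(k)$-module with constituents $E$, $\St$ and $\det\otimes\St$. The last two are projective and split off. The quotient of $N$ by them is a self-extension of the trivial module $E$, given by a homomorphism $K\to E$ that kills the scalars. This homomorphism factors through $\det$, hence through $\mcO^\times/\mcO^{\times2}$, and so it vanishes. Thus $E\oplus E$ is a subquotient.
\end{proof}

\subsection{Loewy length in the unramified case}
Let $F$ be unramified, $f\geq2$ and $r\neq0$. Identify $r$ with its digit vector, which is neither $0$ nor $(p-1)\one$. Define the \emph{height} of a type, and a constant $H_0$, by
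$$H(\gamma,m)=\frac{2p|\gamma|+|m|-|r|}{p-1}\in\Z,\qquad H_0=f+2f(p+\dots+p^{n-1}).$$

\begin{lem}\label{lem:height}
The height is a strictly increasing function $\Theta_n\to[0,H_0]$, and $\Theta_n$ contains a chain with $H_0$ steps.
\end{lem}

\begin{proof}
If $\tau'<\tau$, then~\eqref{eq:order} gives $H(\tau)-H(\tau')\geq|h|+|c|>0$. Put $\gamma^+=(p^{n-1}-1)\one$. Carrying lowers digit sums, and the non-negative vectors $m+2\gamma$ and $\omega-m+2(\gamma^+-\gamma)$ represent the classes $r$ and $-r$. Hence
$$|r|\leq|m|+2|\gamma|\leq|r|+(p-1)f+2|\gamma^+|.$$
Together with $0\leq|\gamma|\leq|\gamma^+|$, this gives $0\leq H\leq H_0$.

Let $J=\{j:r_{j+1}=p-1\}$ if this set is non-empty. Otherwise let $J=\{j\}$ for some $j$ with $r_{j+1}>0$. Then $J$ is a proper non-empty subset of $\Z/f\Z$. The vector $m^\circ=r+\sum_{j\in J}\rho_j$ has entries in $[p,2p-2]$ on $J$ and in $[0,p-2]$ elsewhere. Order the positions so that $j$ precedes $j-1$ exactly when $j\in J$. This is possible because the resulting orientation of the cycle is not cyclic.

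Starting from $(\gamma,m^\circ)$ with $\gamma\geq\frac{p-1}2\one$, apply $s_j^{\,p}$ for each $j$ in this order. When the turn of $j$ comes, the $j$-th entry is at least $p$ and the next entry is at most $p-2$. So all $p$ moves are defined and avoid the exceptional types. Together they lower $m_j$ by $p$, raise $m_{j+1}$ by $p$, and lower $\gamma_{j+1}$ by $\frac{p-1}2$. After $pf$ moves we reach $(\gamma-\frac{p-1}2\one,\,m^\circ)$.

By Lemma~\ref{lem:covers}, we can descend from $(\gamma^+,\,r+(p-1)\one)$ to $(\gamma^+,m^\circ)$ in $f-|J|$ steps, and from $(0,m^\circ)$ to $(0,r)$ in $|J|$ steps. Between these descents, repeat the above procedure $2(p^{n-1}-1)/(p-1)$ times. The total is $H_0$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loewy}]
For $n\leq2$, combine Lemma~\ref{lem:height} with Theorem~\ref{thm:family}. Now let $n\geq3$ and $f\leq p-2$.

We first transfer Theorem~\ref{thm:family} to $\Ind(M_i/M_{i-p+2})$. Let $i-p+2<|\gamma|\leq i$. By Lemma~\ref{lem:window}, the assignment $\phi_{(p-1)\one-h}\mapsto\phi_{\gamma-h}$ is an $\Iw$-map to $M_i/M_{i-p+2}$ from a twist of the module $M$ of level two. It induces a $K$-map
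$$\iota_\gamma:\det\nolimits^{\langle\gamma\rangle}\otimes V_{2,r-2\langle\gamma\rangle}\to\Ind(M_i/M_{i-p+2}).$$
At level two $X_j$ induces $-D_j$, so $\iota_{\gamma-\be_j}=-\iota_\gamma D_j$, where maps with indices out of range are zero. As $\gamma$ varies, the images under $\iota_\gamma$ of the monomials with $\vartheta$-exponent $(p-1)\one$ form a basis, since they do so on the graded pieces. Define $V_{(\gamma,m)}=\iota_\gamma(V_{((p-1)\one,m)})$. This is spanned by the basis vectors of types at most $(\gamma,m)$. By Theorem~\ref{thm:family},
\begin{equation}\label{eq:windowrad}
\rad V_\tau=\sum_{\tau'<\tau}V_{\tau'},\qquad V_\tau/\rad V_\tau\simeq L(\tau).
\end{equation}
The construction is compatible with shrinking the range of $|\gamma|$ at either end.

For $l\in[0,H_0]$, let $i$ be the largest value of $|\gamma|$ among types of height at most $l$. Every type with $|\gamma|\leq i-p+2$ has height at most $l-2$, because
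$$2p(p-2)+1-(2p-2)f\geq2p-3>p-1 .$$
Let $\Fil_l\subseteq\Ind M_i$ be the preimage of the submodule $\sum_{H(\tau)\leq l}V_\tau$ of $\Ind(M_i/M_{i-p+2})$, and put $\Fil_l=0$ for $l<0$. By the inequality and the compatibility just noted, $\Fil_{l-1}$ and $\Fil_{l-2}$ can be computed in this same subquotient. By~\eqref{eq:windowrad},
$$\Fil_l/\Fil_{l-1}\simeq\bigoplus_{H(\tau)=l}L(\tau).$$
As $\Fil_{H_0}=V_{n,r}$, the Loewy length is at most $H_0+1$.

Let $\tau_0<\dots<\tau_{H_0}$ be the chain of Lemma~\ref{lem:height}, so that $H(\tau_l)=l$. We claim that the image of $\rad^{H_0-l}V_{n,r}$ in $\Fil_l/\Fil_{l-1}$ contains the image of $V_{\tau_l}$. This is clear for $l=H_0$. If it holds for $l$, take radicals in $\Fil_l/\Fil_{l-2}$. Since $\Fil_{l-1}/\Fil_{l-2}$ is semisimple, \eqref{eq:windowrad} gives the claim for $l-1$. For $l=0$ we obtain $\rad^{H_0}V_{n,r}\neq0$, so the Loewy length is exactly $H_0+1$.
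\end{proof}

\end{document}
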